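\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Ricci-degenerate three-manifolds: a short proof]{A short proof of Shin's classification of three-dimensional Ricci-degenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of J.~Shin's theorems on Riemannian three-manifolds which have a double Ricci eigenvalue and carry a solution of
\[
\nabla df=\psi(f)Rc+\phi(f)g .
\]
These theorems are a normal form for the metric and the local classification of gradient Ricci solitons, $V$-static spaces and critical point metrics of this type. All of them are derived from one lemma on the simple Ricci eigenvector. On a soliton this vector field turns out to be geodesic. In the other two classes it becomes parallel when lengths are multiplied by the cube root of the difference of the Ricci eigenvalues. Neither Codazzi tensors nor real analyticity are used.
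\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,g)$ be a connected Riemannian manifold with Ricci tensor $Rc$ and scalar curvature $R$, and let $f$ be a smooth function with
\begin{equation}\label{main}
\nabla df=\psi Rc+\phi g,
\end{equation}
where $\psi$ and $\phi$ are smooth functions of $f$. We call $g$ \emph{Ricci-degenerate} if its Ricci eigenvalues satisfy $\lambda_1\neq\lambda_2=\lambda_3$ at every point. Three instances of \eqref{main} will concern us.

A \emph{gradient Ricci soliton} is a solution of
\begin{equation}\label{sol}
\nabla df+Rc=\lambda g
\end{equation}
with $\lambda$ constant. Catino, Mantegazza and Mazzieri \cite{CMM} found a Codazzi tensor on three-dimensional solitons. They used it to show that a complete, simply connected, Ricci-degenerate steady soliton splits off a line or is locally conformally flat.

A \emph{$V$-static space} \cite{CEM,MT} is a solution of
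\begin{equation}\label{vst}
\nabla df=f\Big(Rc-\frac R2g\Big)-\frac\kappa2g
\end{equation}
with $\kappa$ constant. For $\kappa=R=0$ this is the static vacuum equation, whose Ricci-degenerate solutions give the A-, B- and C-metrics of relativity \cite{EK}. Ferrando and S\'aez \cite{FS} characterized these in terms of $g$ alone.

A \emph{critical point metric} \cite[4.F]{Be} has constant $R$ and a nonconstant $f$ with
\begin{equation}\label{cpe}
\nabla df=f\Big(Rc-\frac R2g\Big)+Rc-\frac R3g .
\end{equation}

Extending his work with Kim on quasi-Einstein metrics \cite{KS}, Shin \cite{Sh} obtained the four theorems below. Our purpose is to prove them more simply.

\begin{thm}\label{t1}
Let $(M^3,g,f)$ be a Ricci-degenerate solution of \eqref{main}. Let $E_1,E_2,E_3$ be orthonormal eigenvector fields for $\lambda_1,\lambda_2,\lambda_3$ on an open set, with $E_2f=0$ and $E_3f\neq0$. Then around each point of this set there are coordinates with $E_i=\partial_i/\sqrt{g_{ii}}$ and
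\[
g=g_{11}(x_1,x_3)\,dx_1^2+g_{33}(x_1,x_3)\{v(x_3)\,dx_2^2+dx_3^2\}.
\]
One can take $v=1$.
\end{thm}

\begin{thm}\label{t2}
On a Ricci-degenerate gradient Ricci soliton $(M^3,g,f)$, one of the following holds near each point.

{\rm (i)} $g=dx_1^2+h(x_1)^2\tilde g$ for a surface metric $\tilde g$ of constant curvature. Hence $g$ is locally conformally flat.

{\rm (ii)} $g=dx_1^2+\tilde g$ and $f=\frac\lambda2x_1^2+Cx_1+\tilde f$, where $(\tilde g,\tilde f)$ is a two-dimensional gradient Ricci soliton and $C$ is a constant, with $C=0$ if $\lambda\ne0$.
\end{thm}

The term $Cx_1$ is absent from \cite{Sh}. It is needed when $\lambda=0$, since one may add $x_1$ to the potential of the product of a line and the cigar soliton.

\begin{thm}\label{t3}
On a Ricci-degenerate $V$-static space $(M^3,g,f)$ with $\kappa\neq0$, one of the following holds near each point.

{\rm (i)} $g$ is as in Theorem~\ref{t2}\,{\rm (i)}.

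{\rm (ii)} For nonconstant functions $q(x_3)$, $b(x_1)$ and constants $m\neq0,l,\alpha,k$,
\begin{gather}
g=\frac{dx_1^2+(q')^2dx_2^2+dx_3^2}{(q+b)^2},\label{cm}\\
\begin{aligned}
(q')^2&=2mq^3+lq^2-\alpha q-k,\\
(b')^2&=2mb^3-lb^2-\alpha b+k-\tfrac R6 .
\end{aligned}\label{odes}
\end{gather}
Moreover $f=c(x_1)/(q+b)$, where $b''c=b'c'-\frac\kappa2$.
\end{thm}

\begin{thm}\label{t4}
For a Ricci-degenerate critical point metric $(M^3,g,f)$, one of the following holds near each point.

{\rm (i)} $g$ is as in Theorem~\ref{t2}\,{\rm (i)}.

{\rm (ii)} $g$ is as in Theorem~\ref{t3}\,{\rm (ii)}, and $f=c(x_1)/(q+b)-1$, where $b''c=b'c'+\frac R6$.

{\rm (iii)} $g=p^2dx_1^2+(p')^2dx_2^2+dx_3^2$ and $f=c(x_1)p(x_3)-1$, where $(p')^2=\beta p^{-1}+\gamma$ and $c''+\gamma c=0$ for constants $\beta<0$ and $\gamma$.
\end{thm}

The functions $q+b$ and $p$ may have either sign. In \cite{Sh}, Theorems \ref{t2}--\ref{t4} are stated on the open dense set $\{\nabla f\ne0\}$; we treat all points. At a point where $q'$ or $p'$ vanishes, $(x_3,x_2)$ are to be read as polar coordinates, $x_2$ being a constant multiple of the angle. This reading is necessary even on $\{\nabla f\neq0\}$; see Remark~\ref{axis}.

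The proof in \cite{Sh}, which is the only one we know, computes the connection of an adapted frame and constructs a Codazzi tensor for each class. It then integrates in coordinates, with cases according to whether an eigenvalue of that tensor is constant and whether a connection coefficient vanishes. Here we apply the Ricci and Bianchi identities to $E_1$ and draw three conclusions. In general, the coframe adapted to $E_1$ and $\nabla f$ can be rescaled to a closed one, which is Theorem~\ref{t1}. On a soliton, two formulas for the derivative of $\nabla_{E_1}E_1$ differ in a sign, so $\nabla_{E_1}E_1=0$. In the remaining classes $|\lambda_1-\lambda_2|^{2/3}g$ is a product metric, and both equations \eqref{odes} come from one component of the Ricci tensor.

Several ingredients have earlier sources. The umbilicity \eqref{umb} appears in \cite{CMM,Sh}. For static vacuum metrics, the expressions for $\nabla E_1$ and $df$ through the cube root of the eigenvalue are equations (9) and (10) of \cite{FS}. Lemma~\ref{split} extends them and reads them as a conformal splitting. The rescaling is analogous to Derdzi\'nski's for Einstein four-manifolds \cite{De}, and conformal products with a factor of the form $q+b$ were studied by Tojeiro \cite{To}. The normal form of a metric carrying a function with pure trace Hessian goes back to Brinkmann \cite{Br}; on a surface, rotating the gradient of such a function is a standard device, used for instance in \cite{CLT}.

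Section 2 contains the basic lemma and the proof of Theorem~\ref{t1}. Solitons are treated in Section 3, and the other two classes in Section 4. Section 5 handles the warped product case and completes the proofs.

\section{Ricci-degenerate manifolds satisfying the general equation}

We work locally. Let $N=E_1$ be a unit eigenvector field for $\lambda_1$, let $\theta$ be its dual form, and let $D=N^\perp$. The letter $X$ always denotes a section of $D$, and $\top$ denotes orthogonal projection onto $D$. Put
\[
a=\nabla_NN,\quad \eta=\tfrac12\Div N,\quad V=(\nabla f)^\top,\quad K=\tfrac12\lambda_1,\quad \sigma=\lambda_1-\lambda_2\neq0 .
\]
Then $\theta([X,N])=\ip aX$, and
\begin{equation}\label{ein}
\lambda_2=2K-\sigma,\qquad R=6K-2\sigma,\qquad Rc-\tfrac R2g=\sigma\,\theta\otimes\theta-Kg .
\end{equation}
Write $Rm(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. In dimension three, any orthonormal Ricci eigenframe satisfies
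\[
Rm(E_i,E_j)Z=K_{ij}\{\ip{E_j}ZE_i-\ip{E_i}ZE_j\},
\]
and in our case $K_{12}=K_{13}=K$ and $K_{23}=K-\sigma$. We also use the contracted Ricci identity
\begin{equation}\label{boch}
\Div\nabla df=d\Delta f+Rc(\nabla f,\cdot).
\end{equation}

\begin{lemma}\label{basic}
Let $(M^3,g,f)$ be a Ricci-degenerate solution of \eqref{main} with $\psi(f)\neq0$ on a dense set. Then, for some function $\mu$,
\begin{gather}
\nabla_XN=\eta X,\label{umb}\\
\nabla K=(N\sigma+2\sigma\eta)N+\sigma a,\label{bia}\\
\psi\sigma a=-\{(1+2\psi')K+\phi'\}V,\label{acc}\\
(\nabla_XV)^\top=\mu X,\qquad(\nabla_NV)^\top=-(Nf)a.\label{dV}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{bia} says that the tensor in \eqref{ein} is divergence free. Next, \eqref{main} reads
\begin{equation}\label{hess}
\nabla_Y\nabla f=AY+B\theta(Y)N,\qquad A=\psi\lambda_2+\phi,\quad B=\psi\sigma .
\end{equation}
Computing $Rm(X,N)\nabla f$ from \eqref{hess} gives
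\[
K(Nf)X-K(Xf)N=B\nabla_XN-(NA)X+\{X(A+B)-B\ip aX\}N .
\]
Where $B\ne0$, the $D$-component shows that $X\mapsto\nabla_XN$ is a multiple of the identity. Its trace is $2\eta$, so \eqref{umb} holds there, and everywhere by continuity. The $N$-component is \eqref{acc}, because $A+B=2\psi K+\phi$ and $XK=\sigma\ip aX$. Finally, inserting $\nabla f=V+(Nf)N$ in \eqref{hess} and projecting onto $D$ gives \eqref{dV} with $\mu=A-\eta Nf$.
\end{proof}

Under the same hypothesis, \eqref{hess} shows that $\{\nabla f\neq0\}$ is dense. By \eqref{umb}, $D$ is integrable, and for every vector $Y$
\begin{equation}\label{dN}
\nabla_YN=\eta Y+\theta(Y)W,\qquad W:=a-\eta N .
\end{equation}
If $a=0$, then $\theta$ is closed. The flow of $N$ then identifies a neighborhood with $I\times\Sigma$, for an interval $I$ and a disc $\Sigma$, in such a way that
\begin{equation}\label{geod}
N=\partial_1,\qquad g=dx_1^2+g_{x_1},\qquad\partial_1g_{x_1}=2\eta\,g_{x_1}.
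\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\psi(f)=0$ on an open subset. There $\nabla df=\phi g$, so $Rm(E_i,E_3)\nabla f=\phi'\{(E_if)E_3-(E_3f)E_i\}$. As $E_3f\ne0$, this gives $K_{13}=K_{23}=-\phi'$, contrary to $\sigma\neq0$. Hence Lemma~\ref{basic} applies. Since $V=(E_3f)E_3$ has no zeros, \eqref{acc} and continuity give $a=\tau V$ for a smooth function $\tau$.

Let $J$ be the rotation of $D$ through a right angle with $JE_3=E_2$. It commutes with the metric connection $(\nabla\,\cdot\,)^\top$ of $D$. So \eqref{umb} and \eqref{dV} give
\[
[V,JV]=0,\qquad [V,N]^\top=\zeta V,\qquad [JV,N]^\top=\zeta JV,
\]
where $\zeta=\eta+\tau Nf$. For the coframe $(\theta,\omega_2,\omega_3)$ dual to $(N,JV,V)$ this means
\[
d\theta\wedge\theta=0,\qquad d\omega_j=\zeta\theta\wedge\omega_j\quad(j=2,3).
\]
The first equation gives $d(\zeta\theta)\wedge\theta=0$, and differentiating the others gives $d(\zeta\theta)\wedge\omega_j=0$. Thus $\zeta\theta$ is closed, say $\zeta\theta=ds$. Then $e^{-s}\omega_j$ is closed, say $e^{-s}\omega_j=dx_j$. By the Frobenius theorem $\theta=u\,dx_1$ with $u>0$. Therefore
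\[
g=u^2dx_1^2+e^{2s}|V|^2(dx_2^2+dx_3^2).
\]
After reversing $x_2$ and $x_3$ if $E_3f<0$, each $\partial_i$ is a positive multiple of $E_i$. The coefficients do not depend on $x_2$, since
\begin{gather*}
E_2s=\zeta\theta(E_2)=0,\qquad E_2|V|^2=2\mu\ip{E_2}V=0,\\
E_2\log u=d\theta(E_2,N)=-\ip a{E_2}=0.\qedhere
\end{gather*}
\end{proof}

\section{Gradient Ricci solitons}

In this section $(M^3,g,f)$ is a Ricci-degenerate solution of \eqref{sol}, so $\psi=-1$ and $\phi=\lambda$. Equation \eqref{boch} gives the familiar identity $dR=2Rc(\nabla f,\cdot)$.

\begin{lemma}\label{geodesic}
We have $a=0$, $KV=0$ and $X\sigma=(K+\sigma)Xf$.
\end{lemma}

\begin{proof}
By \eqref{acc}, $a=\tau V$ with $\tau=K/\sigma$, and then $XK=K\,Xf$ by \eqref{bia}. From $XR=2\lambda_2Xf$ and \eqref{ein} we get $X\sigma=(K+\sigma)Xf$. Hence $X\tau=-\tau^2Xf$, and \eqref{dV} yields
\[
(\nabla_Xa)^\top=-\ip aXa+\tau\mu X .
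\]
On the other hand, expanding $Rm(X,N)N=KX$ by means of \eqref{dN} yields
\[
(\nabla_Xa)^\top=\ip aXa+(K+N\eta+\eta^2)X .
\]
So $X\mapsto\ip aXa$ is a multiple of the identity of the plane $D$. Its rank is at most one, so it is zero. Thus $a=0$ and $KV=\sigma a=0$.
\end{proof}

\begin{lemma}\label{soliton}
Near each point, either $X\sigma=0$ for all $X$, or $(g,f)$ is as in Theorem~\ref{t2}\,{\rm(ii)}.
\end{lemma}

\begin{proof}
Use the neighborhood $I\times\Sigma$ of \eqref{geod}. By \eqref{bia}, $K$ is a function on $I$, and by \eqref{dV}, $|V|$ is a function on $\Sigma$. Their product is zero, so one of them vanishes identically. If $V=0$, then $X\sigma=0$ by Lemma~\ref{geodesic}.

If $K=0$, then $-2N\sigma=NR=2\lambda_1Nf=0$, so $\eta=0$ by \eqref{bia}. Thus $g=dx_1^2+\tilde g$. Now \eqref{sol} gives $d(\partial_1f)=\lambda\,dx_1$, so $f=\frac\lambda2x_1^2+Cx_1+\tilde f$, and its restriction to $\Sigma$ is the soliton equation for $(\tilde g,\tilde f)$. If $\lambda\ne0$, a translation of $x_1$ removes $C$.
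\end{proof}

\section{$V$-static spaces and critical point metrics}

Put $(w,\varepsilon)=(f,-\frac\kappa2)$ in the setting of Theorem~\ref{t3}, and $(w,\varepsilon)=(f+1,\frac R6)$ in that of Theorem~\ref{t4}. Both \eqref{vst} and \eqref{cpe} become
\begin{equation}\label{w}
\nabla dw=w\big(Rc-\tfrac R2g\big)+\varepsilon g=w\sigma\,\theta\otimes\theta+(\varepsilon-wK)g .
\end{equation}
The set $\{w\ne0\}$ is dense. Otherwise $\varepsilon=0$, so $w$ solves a homogeneous linear ODE along every geodesic and vanishes identically, which the hypotheses exclude. Inserting \eqref{w} in \eqref{boch} gives $w\,dR=0$, so $R$ is constant. Hence Lemma~\ref{basic} applies with $\psi=w$ and $\phi=\varepsilon-\frac R2w$.

Fix any constant $m<0$ and define a smooth, nowhere zero function $\rho$ by
\[
\sigma=3m\rho^3,\qquad\text{so that}\qquad K=m\rho^3+\tfrac R6 .
\]

\begin{lemma}\label{split}
Near each point, $\hat g=\rho^2g$ is a product $dx_1^2+\tilde g$ with $\partial_1=N/\rho$, and $\rho w$ is a function $c(x_1)$.
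\end{lemma}

\begin{proof}
Equation \eqref{bia} reads $\nabla\rho=(3N\rho+2\rho\eta)N+\rho a$. Hence $N\rho=-\rho\eta$, and $\nabla\log|\rho|=W$. By \eqref{dN}, the connection of $\hat g$ satisfies
\[
\hat\nabla_YN=\nabla_YN+\ip WYN+\ip WNY-\theta(Y)W=\ip WYN .
\]
So the $\hat g$-unit field $N/\rho$ is parallel, and $\hat g$ splits. As $3K-\frac R2=\sigma$, equation \eqref{acc} reads $wa=-V$. Therefore $X(\rho w)=\rho\ip{wa+V}X=0$.
\end{proof}

We take the product neighborhood to be $I\times\Sigma$, where the given point is $(0,o)$ and $\Sigma$ is a small geodesic disc about $o$. In the rest of this section, norms are taken with respect to $\hat g$. The standard formulas for the conformal change $g=\rho^{-2}\hat g$ (see \cite[1.159]{Be}) are
\begin{align}
Rc&=\widehat{Rc}+\rho^{-1}\hat\nabla d\rho+\big(\rho^{-1}\hat\Delta\rho-2\rho^{-2}|d\rho|^2\big)\hat g,\label{cric}\\
\rho\nabla dw&=\hat\nabla d(\rho w)-w\hat\nabla d\rho-\hat g(d\rho,dw)\,\hat g.\label{chess}
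\end{align}

\begin{lemma}\label{eqs}
There are functions $b$ on $I$ and $q,\chi$ on $\Sigma$ such that $\rho=q+b$, $b(0)=0$, $\tilde\nabla dq=\chi\tilde g$, and
\begin{align}
m\rho^3+\tfrac R6&=\rho(b''+\chi)-(b')^2-|dq|^2,\label{e1}\\
b''c&=b'c'+\varepsilon,\label{e2}\\
c''&=w(3m\rho^2+b''-\chi).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Both $Rc$ and $\widehat{Rc}$ vanish on pairs $(\partial_1,X)$ and are multiples of $\tilde g$ on $D$. By \eqref{cric} the same is true of $\hat\nabla d\rho$. Thus $\rho=q+b$ and $\tilde\nabla dq=\chi\tilde g$, and we may move the constant $b(0)$ into $q$. The $(\partial_1,\partial_1)$-component of \eqref{cric} is \eqref{e1}.

Let $|X|=1$. Using \eqref{w} and $\rho\,dw=dc-w\,d\rho$, the $(X,X)$-component of \eqref{chess}, multiplied by $\rho$, is
\[
\varepsilon-wK=-w\rho\chi-b'c'+w|d\rho|^2 .
\]
Substituting \eqref{e1} for $K$ gives \eqref{e2}. The difference of the $(\partial_1,\partial_1)$- and $(X,X)$-components of \eqref{chess} is \eqref{e3}.
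\end{proof}

\begin{lemma}\label{cubic}
If $q$ is not constant, then \eqref{cm} and \eqref{odes} hold near $(0,o)$.
\end{lemma}

\begin{proof}
Put $\alpha=-2b''(0)$ and $k=b'(0)^2+\frac R6$. At $x_1=0$ we have $q=\rho\neq0$, and \eqref{e1} becomes
\begin{equation}\label{slice}
q\chi-|dq|^2=mq^3+\tfrac\alpha2q+k .
\end{equation}
As $d|dq|^2=2\chi\,dq$, it follows that $d(q^{-2}|dq|^2)=(2m+\alpha q^{-2}+2kq^{-3})\,dq$. Integrating, and using \eqref{slice} once more, we find a constant $l$ with
\[
|dq|^2=Q(q),\qquad\chi=\tfrac12Q'(q),\qquad Q(t):=2mt^3+lt^2-\alpha t-k .
\]
Let $P(t)=-Q(-t)-\frac R6$. Expansion of both sides verifies the identity
\[
m(q+b)^3+\tfrac R6=\tfrac12(q+b)\{P'(b)+Q'(q)\}-P(b)-Q(q).
\]
Subtracting it from \eqref{e1} leaves
\[
(q+b)\{b''-\tfrac12P'(b)\}=(b')^2-P(b).
\]
Here only $q$ varies along $\Sigma$. Hence $b''=\frac12P'(b)$ and $(b')^2=P(b)$.

It remains to choose coordinates on $\Sigma$. Let $J$ be rotation through a right angle and put $Z=J\tilde\nabla q$. Then $\tilde\nabla Z=\chi J$, so $Z$ is a Killing field, and it preserves $q$. If $dq(o)\ne0$, then $Z$ and $\tilde\nabla q/|dq|$ are therefore commuting orthogonal fields, and we take them as $\partial_2$ and $\partial_3$.

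If $dq(o)=0$, then $q$ solves $q''=\frac12Q'(q)$ with the same initial data along all unit speed geodesics from $o$. So $q$ is a function of the distance $x_3$ from $o$, and $\chi(o)\neq0$ because $q$ is not constant. The Killing field $Z$ vanishes at $o$ with derivative $\chi(o)J$. Thus $Z=\partial_2$, where $x_2$ is the polar angle divided by $\chi(o)$.

In both cases $q=q(x_3)$ and $|\partial_2|^2=|dq|^2=(q')^2$, so $\tilde g=(q')^2dx_2^2+dx_3^2$.
\end{proof}

\begin{lemma}\label{bconst}
If $q$ is not constant and $b$ is constant, then $\varepsilon=0$ and $(g,f)$ is a critical point metric as in Theorem~\ref{t4}\,{\rm(iii)}.
\end{lemma}

\begin{proof}
Here $b=0$, so $\varepsilon=0$ by \eqref{e2}. This excludes the setting of Theorem~\ref{t3}, and in that of Theorem~\ref{t4} it gives $R=0$. Hence $\alpha=k=0$. Put $p=1/q$ and $dr=dx_3/|q|$. Then $(dp/dr)^2=(q'/q)^2=2mp^{-1}+l$, so
\[
g=p^2dx_1^2+(dp/dr)^2dx_2^2+dr^2,\qquad f=cp-1 .
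\]
As $\chi=3mq^2+lq$, equation \eqref{e3} reads $c''=-lc$. Take $\beta=2m$ and $\gamma=l$, and rename $r$ as $x_3$.
\end{proof}

\begin{remark}\label{axis}
The computation can be reversed. Let $q,b$ solve \eqref{odes} with $q'b'\ne0$ and $q+b\neq0$, and let $c$ solve \eqref{e2}. Then $\tilde g=(q')^2dx_2^2+dx_3^2$ has curvature $-6mq-l$, and \eqref{cric} gives $K=m\rho^3+\frac R6$ and $\sigma=3m\rho^3$. Differentiating \eqref{e2} gives $c''=(6mb-l)c$, which is \eqref{e3}. So $w=c/\rho$ solves \eqref{w}.

If $q$ starts at a simple zero of $Q$, it is even in $x_3$, and the solution extends smoothly to the polar axis $x_3=0$. Choosing $\varepsilon\neq0$ and $c(0)=0$ gives $c'(0)\neq0$, hence a point of the axis with $\nabla f\ne0$. There $d\sigma|_D$ vanishes, though not identically nearby. In an ordinary chart of type (i), $d\sigma|_D$ vanishes everywhere, and in one of type (ii) or (iii) it vanishes nowhere. So polar coordinates cannot be avoided.
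\end{remark}

\section{The warped product case}

\begin{lemma}\label{warp}
In the setting of Lemma~\ref{basic}, suppose that $a=0$ and $X\sigma=0$ for all $X$ near a point. Then $g$ is as in Theorem~\ref{t2}\,{\rm(i)} near that point.
\end{lemma}

\begin{proof}
Use \eqref{geod}. By hypothesis and \eqref{bia}, $\sigma$ and $K$ depend only on $x_1$, and so does $\eta=(K'-\sigma')/(2\sigma)$. Thus $g_{x_1}=h(x_1)^2\tilde g$ with $h'=\eta h$. By the Gauss equation $g_{x_1}$ has curvature $K-\sigma+\eta^2$, which is constant on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma~\ref{geodesic}, $a=0$. So by Lemma~\ref{soliton}, either (ii) holds or Lemma~\ref{warp} gives (i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
Write $\rho=q+b$ as in Lemma~\ref{eqs}. If $q$ is constant, then $X\sigma=0$ and $a=(\nabla\log|\rho|)^\top=0$, so Lemma~\ref{warp} gives (i). If neither $q$ nor $b$ is constant, then Lemma~\ref{cubic}, the relation $w=c/(q+b)$ and \eqref{e2} give (ii). By Lemma~\ref{bconst}, the remaining case occurs only in Theorem~\ref{t4}, where it gives (iii).
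\end{proof}

\end{document}
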